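# The geometric exceptional set of Fano hypersurfaces in products of projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao determined the thin maps that obstruct Manin's conjecture on the Fermat cubic surface bundle in $\mathbb P^3\times\mathbb P^3$. We classify these maps, outside a proper closed subset, for every smooth hypersurface of dimension at least three and multidegree $1\le d_i\le n_i$ in $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_r}$. For bidegree $(1,d)$ in $\mathbb P^n\times\mathbb P^m$ with $n\ge m\ge\max(3,2d-3)$ we replace the closed subset by explicit loci. Gao's theorem is the diagonal case with $n=m=d=3$. We also find sharp ranges in which no smooth hypersurface in projective space contains a subvariety with large Fujita invariant.

## 1. Introduction

Let $X$ be a smooth Fano variety over a field $F$ of characteristic $0$, and put $L=-K_X$. We use the same letter for a divisor and its pullbacks.

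A *test map* is a morphism $f:Y\to X$, generically finite onto its image, where $Y$ is smooth, projective, geometrically integral and of positive dimension. It is *thin* if it is not birational onto $X$. Put

$$a(f)=\min\{t: K_Y+tL\text{ is pseudo-effective}\},$$

$$b(f)=\dim\{\alpha\in \mathrm{Nef}_1(Y):(K_Y+a(f)L)\cdot\alpha=0\}.$$

Numerical classes and Picard ranks $\rho$ are taken over the ground field. Both invariants are birational, and for a subvariety they are computed on a resolution.

Call a thin map *breaking* if $(a(f),b(f))\ge(1,\rho(X))$ lexicographically. Let $Z(X)$ be the union of the sets $f(Y(F))$ over all breaking maps.

The conjectural exceptional set of Lehmann, Sengupta and Tanimoto [LST] is defined in the same way, except that it omits certain dominant thin maps with $\kappa(K_Y+L)=0$. By Proposition 4.2 our varieties have no such maps. So $Z(X)$ is their geometric exceptional set.

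### Previous results

Gao [G1] treated the Batyrev–Tschinkel fivefold $\sum_{i=0}^3x_iy_i^3=0$ of [BT]. He proved that every breaking map factors rationally through one of the following, for some $\tau\in\mathfrak S_4$:

- the subvariety $V_\tau$ given by $x_{\tau(0)}y_{\tau(0)}^3+x_{\tau(1)}y_{\tau(1)}^3=x_{\tau(2)}y_{\tau(2)}^3+x_{\tau(3)}y_{\tau(3)}^3=0$;
- the base change $X_\tau$ of $X$ to $T_\tau=\{s^3x_{\tau(0)}x_{\tau(1)}=t^3x_{\tau(2)}x_{\tau(3)}\}\subset\mathbb P^3\times\mathbb P^1$.

Lehmann and Tanimoto [LT2] had treated $\sum_{i=0}^3 x_iy_i^2=0$. Recently Gao [G2], building on [BLRT], described the geometric exceptional set of smooth Fano threefolds in terms of the locus with $a>1$, conics and del Pezzo fibrations.

For a hypersurface of degree $d$ in $\mathbb P^m$, Fujita invariants of subvarieties have been controlled in these cases:

- all smooth cubics and quartics of dimension at least $3$ and $5$ respectively [LT1];
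- all smooth hypersurfaces with $m$ exponentially large in $d$, by the circle method [BrS, H1];
- Fermat hypersurfaces with $d\ge5$ and $m\ge4d-6$ [H2];
- general hypersurfaces with $m\ge d+2$ [JLR].

### New results

We say that $X$ has *type* $(*)$ if it is a smooth hypersurface of multidegree $(d_1,\dots,d_r)$ in $P=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_r}$ with $1\le d_i\le n_i$. Then $L=\sum(n_i+1-d_i)H_i$, where the $H_i$ are the hyperplane classes. If $\dim X\ge3$, then $\rho(X)=r$ by Lefschetz.

For $I\subset\{1,\dots,r\}$ put $P_I=\prod_{i\in I}\mathbb P^{n_i}$ and $n_I=\dim P_I$. Let $\pi_I:X\to P_I$ be the projection. If $I$ is a proper subset, then $\pi_I$ is surjective, and we let $U_I\subset P_I$ be the dense open set over which it is smooth. The fibres over $U_I$ again have type $(*)$.

Suppose these fibres have dimension at least $2$. A test map is a *base change of $\pi_I$* if $Y$ is birational over $X$ to $W\times_{P_I}X$ for some variety $W\to U_I$. We allow $W$ to be a point, and write $X_{F(W)}$ for the generic fibre over $W$.

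**Theorem A.** *Let $X$ have type $(*)$, with $\dim X\ge3$. There is a proper closed subset $V\subset X$ with the following property. If $f:Y\to X$ is thin, $a(f)\ge1$ and $f(Y)\not\subset V$, then $a(f)=1$ and one of the following holds.*

1. *$Y$ is birationally fibred in rational curves of $L$-degree $2$, and $b(f)=1$.*
2. *$f$ is a base change of some $\pi_I$ with $I\neq\emptyset$, and $b(f)=\rho(X_{F(W)})$.*

There is no genericity assumption and no upper bound on the dimension. For $r=1$, the theorem shows that $Z(X)$ is not Zariski dense for any smooth hypersurface of index at least $3$ and dimension at least $3$. For $r\ge2$, it shows that the mechanism found by Batyrev and Tschinkel is the only source of density.

**Corollary B.** *In Theorem A suppose $r\ge2$. Then $V$ can be chosen so that the following hold.*

1. *A thin map with image not in $V$ is breaking if and only if it is a base change of some $\pi_I$ with two-dimensional fibres and $\rho(X_{F(W)})\ge r$. Every such map factors rationally through one of the finitely many monodromy covers $X_{I,\Gamma}$ of Section 5.*
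2. *A point of $(X\setminus V)(F)$ lies in $Z(X)$ if and only if it lies on a smooth two-dimensional fibre of some $\pi_I$ with Picard rank at least $r$.*
3. *Over $\overline F$, the images of breaking maps have dense union if and only if some $\pi_I$ appears in the following table. In all other cases $Z(X)\subset V$.*

| General fibre of $\pi_I$ | Number of factors |
|---|---|
| quadric in $\mathbb P^3$ | $r=2$ |
| cubic in $\mathbb P^3$ | $2\le r\le7$ |
| bidegree $(1,2)$ in $\mathbb P^1\times\mathbb P^2$ | $3\le r\le5$ |
| tridegree $(1,1,1)$ in $(\mathbb P^1)^3$ | $r=4$ |

The next theorem involves no unspecified closed set.

**Theorem C.** *Let $d\ge2$ and $n\ge m\ge\max(3,2d-3)$. Let*

$$X=\Big\{\sum_{i=0}^n x_iG_i(y)=0\Big\}\subset\mathbb P^n_x\times\mathbb P^m_y$$

*be any smooth hypersurface of bidegree $(1,d)$. Let $f$ be a breaking map whose image meets a smooth fibre of $\pi_x$. Then one of the following holds.*

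1. *$m=3$, and $f$ is a base change of $\pi_x$ with $\rho(X_{F(W)})\ge2$.*
2. *$m=2d-3$, and $Y$ is birational over $X$ to a family of $(d-2)$-planes in fibres of $\pi_x$.*
3. *$m=2d-3$, $d\ge4$, and $f(Y)$ is swept out by $(d-2)$-dimensional subvarieties of degree at most $2$ in fibres of $\pi_x$.*

*Conversely, test maps as in (1) or (2) are breaking.*

Here a smooth fibre means a fibre over the open set where $\pi_x$ is smooth. We call all other fibres singular.

**Corollary D.** *Let $X$ be as in Theorem C.*

1. *If $m=3$, every breaking map either has image in the singular fibres or factors rationally through a monodromy cover. A rational point on a smooth fibre lies in $Z(X)$ if and only if that fibre has Picard rank at least $2$.*
2. *If $m\ge\max(4,2d-2)$, every breaking map has image in the singular fibres. For $\sum_{i=0}^m x_iy_i^d=0$ this gives $Z(X)\subset\{x_0\cdots x_m=0\}$.*
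3. *For $\sum_{i=0}^3x_iy_i^3=0$, every breaking map factors rationally through some $X_\tau$.*

Part (3) is Gao's theorem, with the $V_\tau$ no longer needed. Part (1) extends it to every smooth hypersurface of bidegree $(1,3)$ in $\mathbb P^n\times\mathbb P^3$ with $n\ge3$.

The analysis of the fibres also gives the following.

**Theorem E.** *Let $X\subset\mathbb P^m$ be any smooth hypersurface of degree $d\ge2$, with $m\ge3$.*

1. *If $m\ge2d-2$, every positive-dimensional subvariety has $a\le1$.*
2. *If $m\ge2d$, every positive-dimensional proper subvariety has $a<1$.*

*Both bounds are sharp for every $d\geq3$.*

By [LT1, Theorem 1.1], a component of $\mathrm{Mor}(\mathbb P^1,X)$ has the expected dimension unless its curves lie in the union of the subvarieties with $a>1$. So for $m\ge2d-2$ all components have the expected dimension.

These results are geometric. We do not prove the asymptotic formula in Manin's conjecture.

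### Methods and credit

Passing to an adjoint minimal model is standard in this subject. Our main observation is that the map to $X$ remains a morphism in codimension two on that model. For a covering family, this produces a *complete surface* along which the evaluation map is étale.

We use this surface in two ways. A connectedness argument in the style of Fulton and Hansen rules out covers. Kodaira vanishing, applied to the normal sequence, classifies covering families. Beheshti and Starr [BeS] used vanishing similarly for del Pezzo surfaces in index-one hypersurfaces.

Lemma 6.1, and its application to the quotient bundle of the Gauss map, adapt an idea from Yu's work on lines [Yu]. We combine it with the minimal model program.

## 2. Quoted results

Besides standard material from [KM], we use the following five results.

**(R1) Minimal models** [BCHM]. Let $(Y,\Delta)$ be a $\mathbb Q$-factorial klt pair, projective over a quasi-projective variety $T$. Suppose $\Delta$ is big over $T$ and $K_Y+\Delta$ is pseudo-effective over $T$. Then an MMP with scaling ends with a $\mathbb Q$-factorial model on which $K+\Delta$ is semiample over $T$.

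**(R2) The adjoint fibration** ([BCHM], [LST, Lemma 4.3]). Let $f$ be a test map with $a=a(f)>0$. Then $a$ is rational. After blowing up $Y$, there is a fibration $\phi:Y\to W$ over $F$ such that

$$K_Y+aL\sim_{\mathbb Q}\phi^*A+E,\qquad A\text{ ample},\quad E\ge0.$$

Its general geometric fibre $G$ is smooth, connected and of positive dimension, and $\kappa(K_G+aL)=0$. If $W$ is a point, $Y$ is called *adjoint rigid*.

**(R3) Boundedness** [LST, Theorems 4.18 and 4.19]. Let $X$ be a smooth Fano variety over an algebraically closed field. There are a proper closed set $V_0$ and finitely many irreducible flat covering families of subschemes of $X$ such that:

- $V_0$ contains every subvariety with $a>1$;
- the general member of each family is an adjoint rigid subvariety with $a=1$;
- every adjoint rigid subvariety with $a=1$ that is not contained in $V_0$ belongs to one of the families.

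**(R4) Connectedness** [De, §2]. Let $N$ be a complete irreducible variety over an algebraically closed field, and let $g:N\to P\times P$ be a morphism. Suppose that for every nonempty $I$ the image of $N$ in $P_I\times P_I$ has dimension greater than $n_I$. Then the preimage of the diagonal is connected.

**(R5) Khovanskii–Teissier inequalities** [La, §1.6]. Let $D_1,D_2$ be nef divisors on an irreducible projective variety of dimension $k$, and put $s_j=D_1^jD_2^{k-j}$. Then $s_j^{q-p}\ge s_p^{q-j}s_q^{j-p}$ for $p<j<q$. In particular $(s_j)$ is log-concave and has no internal zeros.

In Sections 3, 4 and 6 the ground field is algebraically closed.

## 3. Rigid pairs

Let $Y$ be a smooth variety with morphisms $\varphi_i:Y\to\mathbb P^{n_i}$. Let $\mathfrak d_i\subset|H_i|$ be the system of pullbacks of hyperplanes. Put

$$M=\sum t_iH_i,\qquad t_i\in\mathbb Q,\quad t_i\ge1.$$

If $Y$ is projective, we call $(Y,M)$ *rigid* when $M$ is big and $\kappa(K_Y+M)=0$. Blowing up $Y$ does not affect this property.

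**Lemma 3.1.** *Let $Y\to T$ be a projective fibration of smooth quasi-projective varieties. Suppose that its generic fibre, with the restriction of $M$, is rigid. Then there is a birational contraction $Y\dashrightarrow Y'$ over $T$, with $Y'$ $\mathbb Q$-factorial and projective over $T$, such that:*

1. *$K_{Y'}+M'$ is $\mathbb Q$-linearly trivial on the general fibre;*
2. *$Y'$ is smooth in codimension two;*
3. *the base locus $B_i$ of the transform of $\mathfrak d_i$ has codimension at least $3$, and greater than $t_i$.*

*Proof.* Take general $D_{ij}\in\mathfrak d_i$ and $N\gg0$, and put

$$\Delta=\sum_i\frac{t_i}{N}\sum_{j=1}^ND_{ij}.$$

Then $\Delta\sim_{\mathbb Q}M$, and $(Y,\Delta)$ is terminal. Run the MMP of (R1). On the general fibre, the resulting divisor $K_{Y'}+M'$ is semiample of Iitaka dimension zero. This proves (1).

The same steps form an MMP for every boundary $\mathbb Q$-linearly equivalent to $M$. We may therefore choose the $D_{ij}$ afterwards, so that none of their components is contracted. Discrepancies do not decrease, and they increase strictly for contracted divisors [KM, Lemma 3.38]. Hence $(Y',\Delta')$ is terminal. This gives (2) by [KM, Corollary 5.18].

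The set $B_i$ contains no divisor, since the MMP extracts none. Let $B$ be a component of $B_i$, of codimension $s\ge2$.

Suppose $Y'$ is smooth at the generic point of $B$. Since $\operatorname{mult}_B\Delta'\ge t_i$, blowing up $B$ gives a divisor of discrepancy at most $s-1-t_i$. Terminality forces

$$s>t_i+1.\tag{3.1}$$

By (2), this excludes $s=2$.

Now suppose $s\le t_i$. Choose general $D_1,\dots,D_s\in\mathfrak d_i$. Choose a general $\Theta_0\sim_{\mathbb Q}M-sH_i$ with small coefficients, constructed like $\Delta$. The pair $(Y,\sum D_j+\Theta_0)$ is dlt, so its transform on $Y'$ is dlt [KM, Corollary 3.44].

The set $B$ lies in $s$ distinct boundary components of coefficient one. In a dlt pair, every component of such an intersection is a log canonical centre of codimension $s$ [Ko, Theorem 4.16]. So $B$ is a log canonical centre, and $Y'$ is smooth at its generic point. Then (3.1) contradicts $s\le t_i$. ∎

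Now let $T$ be a point. If $\dim Y=2$, the lemma lets us replace $Y$ by a smooth surface on which the $\varphi_i$ are still morphisms and $K_Y+M\equiv0$.

In any dimension, replace $Y$ by any blow-up on which $\mu:Y\to Y'$ is a morphism. Let $A$ be the pullback of a very ample divisor on $Y'$.

**Lemma 3.2.** *Let $(Y,M)$ be rigid of dimension $k$.*

1. *If $j$ is an integer with $1\le j\le\min(t_i,k)$, then $(K_Y+M)\cdot H_i^{j-1}A^{k-j}=0$.*
2. *Suppose $t_i\ge2$ and $\dim\varphi_i(Y)\ge2$. Then a general $D\in\mathfrak d_i$ is smooth and irreducible, and $(D,(M-H_i)|_D)$ is rigid.*

*Proof.* Write $K_Y+M\sim_{\mathbb Q}E\ge0$. Since $\mu_*E\sim_{\mathbb Q}0$, the divisor $E$ is $\mu$-exceptional. For general $D_1,\dots,D_l\in\mathfrak d_i$ we therefore have

$$\dim\mu(E\cap D_1\cap\dots\cap D_l)\le\max(k-2-l,\ \dim B_i).\tag{3.2}$$

For (1), take $l=j-1$. By Lemma 3.1 the right side is less than $k-j$. So $k-j$ general hyperplane sections of $Y'$ have no common point in this image.

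For (2), Bertini's theorem gives smoothness and irreducibility. The restriction of $M-H_i$ to a general $D$ is big. Adjunction gives $K_D+(M-H_i)|_D\sim_{\mathbb Q}E|_D$. By (3.2) with $l=1$, the image of $E|_D$ has dimension at most $k-3$. So $E|_D$ is exceptional for the birational morphism $D\to\mu(D)$, and has Iitaka dimension zero. ∎

## 4. Covers and covering families

In this section $X$ has type $(*)$ and $\dim X\ge2$.

**Lemma 4.1.** *Let $\mathcal Y\to T$ be a smooth projective family, over a smooth quasi-projective base, with connected fibres $Y_t$ of dimension at least $2$. Let $s:\mathcal Y\to X$ be dominant and generically finite. Suppose $\kappa(K_{Y_t}+L)=0$ for general $t$.*

*Then $\mathcal Y$ is birational to a variety $\mathcal Y^\circ$ on which the map to $X$ is an étale morphism and the map to $T$ is a smooth morphism. For general $t$, the fibre $Y_t^\circ$ contains a smooth connected projective surface $S$. Any projection to a factor $\mathbb P^{n_i}$ that is nonconstant on $Y_t$ is nonconstant on $S$.*

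*Proof.* The ramification divisor $R$ of $s$ is effective, and $R\sim K_{\mathcal Y}+L$. Together with semicontinuity, this shows that the generic fibre is rigid for $M=L$.

Apply Lemma 3.1 to obtain $\mathcal Y'$. The transform $R'$ is effective and $\mathbb Q$-linearly trivial on the general fibre. After shrinking $T$, we therefore have $R'=0$.

Let $\mathcal Y^\circ\subset\mathcal Y'$ be the complement of the singular locus and of all the $B_i$. Then $s$ defines a morphism $\mathcal Y^\circ\to X$ of smooth varieties of the same dimension. Its Jacobian determinant has divisor $R'=0$, so it is étale.

Shrink $T$ so that $\mathcal Y^\circ\to T$ is smooth. For general $t$, the set $Y'_t\setminus Y_t^\circ$ has codimension at least $3$ in $Y'_t$. Hence a general complete intersection surface $S\subset Y'_t$ lies in $Y_t^\circ$, and is smooth and connected. Such a surface passes through two general points of $Y'_t$, which gives the last assertion. ∎

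**Proposition 4.2.** *A dominant test map $f:Y\to X$ with $\kappa(K_Y+L)=0$ is birational.*

*Proof.* Apply Lemma 4.1 with $T$ a point, obtaining $S\subset Y^\circ$. Let $\overline Y\to X$ be the normalization of $X$ in the function field of $Y$. By Zariski's main theorem, $Y^\circ$ is an open subset of $\overline Y$.

We check (R4) for $S\times\overline Y\to P\times P$. If $I$ is nonempty and proper, then $\overline Y$ surjects onto $P_I$ and the image of $S$ has positive dimension. If $I$ is the full set, the image has dimension $2+\dim X=\dim P+1$. So $S\times_X\overline Y$ is connected.

The graph of $S\hookrightarrow\overline Y$ is closed in $S\times_X\overline Y$. It is also open, because it is a section of the étale map $S\times_XY^\circ\to S$. It is therefore the whole fibre product.

Thus over a point in the image of $S$, the finite map $\overline Y\to X$ has exactly one preimage, and it is étale there. Its degree is one. ∎

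**Proposition 4.3.** *Consider an irreducible flat covering family in $X$ whose general member is an adjoint rigid subvariety of dimension $k\ge2$ with $a=1$. Then there is a proper subset $I$, possibly empty, such that $k=\dim X-n_I$ and every integral member lies in a fibre of $\pi_I$.*

*Proof.* Put $c=\dim X-k$. Cut the base by general hyperplanes down to dimension $c$, so that evaluation is dominant and generically finite. Resolve the total space and shrink the base. Lemma 4.1 now applies; let $S\subset Y_t^\circ$ be the surface it provides.

Evaluation is étale along $S$, and the map to the base is smooth. This gives a surjection

$$q:T_X|_S\cong T_{\mathcal Y^\circ}|_S\longrightarrow\mathcal O_S^{\oplus c}.$$

Consider the normal sequence

$$0\to T_X|_S\to T_P|_S\to\mathcal O_S(X)\to0.$$

The map $S\to P$ is finite and $X$ is an ample divisor on $P$. Kodaira vanishing gives $H^1(S,\mathcal O_S(-X))=0$. Hence $q$ extends to a surjection $T_P|_S\to\mathcal O_S^{\oplus c}$.

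Let $I$ be the set of $i$ for which the projection to $\mathbb P^{n_i}$ is constant on $Y_t$. For $j\notin I$, the Euler sequence gives

$$\mathrm{Hom}(T_{\mathbb P^{n_j}}|_S,\mathcal O_S)\subset H^0(S,\mathcal O_S(-H_j))^{\oplus(n_j+1)}=0.$$

So the surjection factors through $T_{P_I}|_S$, and $c\le n_I$.

On the other hand, $I$ is characterized by the equations $H_i\cdot L^{k-1}=0$ on a member. By flatness it is the same for all integral members, so they all lie in fibres of $\pi_I$. Since the family covers $X$, its general member lies in a general fibre. Thus $c\ge n_I$. ∎

## 5. Proofs of Theorem A and Corollary B

We return to the field $F$.

**Lemma 5.1.** *Let $f:Y\to X$ be a test map with $a=a(f)>0$, and let $\phi:Y\to W$ be a fibration with generic fibre $Y_\eta$. Suppose there is a birational morphism $\nu:Y_\eta\to Q$ to a smooth Fano variety of dimension $k\geq1$ over $F(W)$, with $aL\sim_{\mathbb Q}-\nu^*K_Q$.*

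*Then $b(f)\ge\rho(Q)$. Equality holds if $\phi$ is the adjoint fibration.*

*Proof.* The divisor $K_{Y_\eta}-\nu^*K_Q$ is effective, and its components are exactly the $\nu$-exceptional divisors.

For an ample divisor $B$ on $Q$, consider the linear form

$$D\mapsto D|_{Y_\eta}\cdot\nu^*B^{k-1}$$

on $N^1(Y)$. It is nonnegative on effective divisors, so it is a nef curve class. It vanishes on $K_Y+aL$. By the Hodge index theorem, the classes $B^{k-1}$ span the dual of $N^1(Q)$. Since $\mathrm{Pic}\,Y\to\mathrm{Pic}\,Q$ is surjective, we get $b(f)\ge\rho(Q)$.

Now let $\phi$ be the adjoint fibration, with $K_Y+aL\sim_{\mathbb Q}\phi^*A+E$ as in (R2). Let $\alpha$ be a nef class vanishing on this divisor. Then $\alpha$ vanishes on $\phi^*A$ and on every component of $E$. It also vanishes on every vertical prime divisor $D$, since $N\phi^*A-D$ is equivalent to an effective divisor for large divisible $N$.

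An effective exceptional divisor is the only effective divisor in its $\mathbb Q$-linear equivalence class. So $E|_{Y_\eta}=K_{Y_\eta}-\nu^*K_Q$. The divisors just listed therefore generate the kernel of $\mathrm{Pic}\,Y\to\mathrm{Pic}\,Q$. Thus $\alpha$ descends to $\mathrm{Pic}\,Q$, and $b(f)\le\rho(Q)$. ∎

**Proof of Theorem A.** Let $V$ be the union of the Galois conjugates of the set $V_0$ in (R3) and the sets $\pi_I^{-1}(P_I\setminus U_I)$ for proper $I$.

Let $\phi:Y\to W$ be the adjoint fibration of $f$, and let $G$ be a general geometric fibre. Then $f(G)\not\subset V$. The ramification formula gives

$$1\le a(f)=a(G)\le a(f(G))\le1.$$

It also shows that the adjoint divisor on a resolution of $f(G)$ has Iitaka dimension at most $\kappa(K_G+L)=0$. So $a(f)=1$, and $f(G)$ is adjoint rigid with $a=1$.

If $G$ is a curve, then $\deg(K_G+L)=0$. So $G$ is rational of $L$-degree $2$, and Lemma 5.1 gives $b(f)=1$.

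Suppose $\dim G\ge2$. By (R3) and Proposition 4.3, $f(G)$ is a whole fibre of some $\pi_I$ over $U_I$. The set $I$ does not depend on the general fibre $G$. Proposition 4.2, applied to $f(G)$, shows that $G\to f(G)$ is birational. If $I$ were empty, $f$ would be birational onto $X$. So $I\ne\emptyset$.

Since $\pi_If$ is constant on the general geometric fibre of $\phi$, it factors through a rational map $W\dashrightarrow U_I$ over $F$. Shrink $W$ so that this is a morphism. The induced map $Y\dashrightarrow W\times_{P_I}X$ is birational on general geometric fibres, hence birational. Lemma 5.1 gives $b(f)=\rho(X_{F(W)})$. ∎

**The monodromy covers.** Suppose $\pi_I$ has two-dimensional general fibres. Over $U_I$ it is a smooth family of del Pezzo surfaces. Their geometric Picard groups form a local system with stalk $\Lambda$ and finite monodromy group $\mathcal G$, a quotient of the arithmetic fundamental group of $U_I$.

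Let $\widetilde U\to U_I$ be the corresponding connected Galois cover. For each subgroup $\Gamma\subset\mathcal G$ with $\operatorname{rk}\Lambda^\Gamma\ge r$, put

$$X_{I,\Gamma}=X\times_{P_I}(\widetilde U/\Gamma).$$

The Picard group of the generic fibre of $\pi_I$ is generated by the $H_j$ with $j\notin I$. So $\operatorname{rk}\Lambda^{\mathcal G}<r$, and each $X_{I,\Gamma}\to X$ has degree at least $2$.

**Lemma 5.2.** *Let $f:Y\to X$ be a test map inducing a point $u\in U_I(F(Y))$ with $\rho(X_u)\ge r$. Then $f$ factors rationally through some $X_{I,\Gamma}$. If $y\in Y(F)$ and $\pi_If(y)\in U_I$, then the fibre through $f(y)$ has Picard rank at least $r$.*

*Proof.* For a field $K\supset F$ and a point $u\in U_I(K)$, let $\Gamma_u\subset\mathcal G$ be the image of the absolute Galois group of $K$. Then $\rho(X_u)=\operatorname{rk}\Lambda^{\Gamma_u}$. The point $u$ lifts to $\widetilde U/\Gamma$ exactly when $\Gamma_u$ is conjugate to a subgroup of $\Gamma$. So $\rho(X_u)\ge r$ exactly when $u$ lifts to one of the chosen covers.

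This proves the first assertion. Since $Y$ is normal and the cover is finite, the rational lift is a morphism on all of $(\pi_If)^{-1}(U_I)$. Evaluating it at $y$ proves the second. ∎

**Proof of Corollary B.** Let $f$ be breaking, with image not in $V$. Since $r\ge2$, it falls under case (2) of Theorem A. If the fibres of $\pi_I$ had dimension at least $3$, Lefschetz would give $b(f)=r-|I|<r$. So they are surfaces, and $\rho(X_{F(W)})\ge r$.

Conversely, consider a base change with $\rho(X_{F(W)})\ge r$. It is thin, because the generic fibre of $\pi_I$ has smaller Picard rank. The divisor $K_Y+L$ is not big on the generic fibre over $W$, so $a(f)\ge1$. If $a(f)=1$, then $b(f)\ge r$ by Lemma 5.1. Thus $f$ is breaking.

Parts (1) and (2) now follow from Lemma 5.2.

The surfaces of type $(*)$ are:

- planes, quadrics and cubics in $\mathbb P^3$, of geometric Picard ranks $1$, $2$ and $7$;
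- surfaces of bidegree $(1,1)$ and $(1,2)$ in $\mathbb P^1\times\mathbb P^2$, of ranks $2$ and $5$;
- surfaces of tridegree $(1,1,1)$ in $(\mathbb P^1)^3$, of rank $4$.

The rank must be at least $r$, and $r$ must exceed the number of factors containing the surface. This gives the table and proves (3). ∎

## 6. Hypersurfaces in one projective space

The following lemma is a variant of Yu's numerical inequality [Yu, §3].

**Lemma 6.1.** *Let $N$ be an irreducible projective variety of dimension $q\ge1$. Let $Q$ be a globally generated bundle of rank $q$ with a surjection $Q\to\mathcal O(D)$. Then*

$$c_1(Q)\cdot D^{q-1}\ge D^q.$$

*Proof.* Put $\gamma_j=c_j(Q)D^{q-j}$. The bundle $Q^\vee(D)$ has a nowhere vanishing section. Its top Chern class therefore vanishes:

$$\sum_{j=0}^q(-1)^j\gamma_j=0.$$

Write $Q$ as the quotient of a trivial bundle by a subbundle $\mathcal T$ of rank $e+1\geq1$. On the bundle of lines in $\mathcal T$, the class $\xi=c_1(\mathcal O(1))$ is nef. The divisor $D$ is also nef. Since $c(Q)$ is the Segre class of $\mathcal T$, we have $\gamma_j=\xi^{e+j}D^{q-j}$.

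By (R5), the $\gamma_j$ are nonnegative and log-concave, without internal zeros. If $\gamma_1<\gamma_0$, they are therefore nonincreasing. The alternating sum is then at least $\gamma_0-\gamma_1>0$, a contradiction. ∎

**Proposition 6.2.** *Let $X\subset\mathbb P^m$ be smooth of degree $d\ge2$, with $m\ge\max(3,2d-3)$. Put $\beta=m+1-d$. Let $f:Y\to X$ be a non-dominant test map such that $(Y,tH)$ is rigid for some $t\ge\beta$. Then one of the following holds.*

1. *$m\le2d-1$, $t=\beta$, and $f$ is birational onto an $(m-d)$-plane.*
2. *$m=2d-3$, $t=\beta+1$, and $f$ is birational onto a $(d-2)$-plane.*
3. *$m=2d-3$, $t=\beta$, $\dim Y=d-2$, and $H^{d-2}=2$ on $Y$.*

*Proof.* Put $k=\dim Y$ and $c=m-1-k\ge1$. The hypothesis on $m$ says that

$$2\beta\ge m-1=k+c.\tag{6.1}$$

Blow up $Y$ to resolve the Gauss map of $f(Y)$. The affine tangent spaces then form a subbundle $\widehat T\subset\mathcal O_Y^{m+1}$ of rank $k+1$, containing $\mathcal O(-H)$. Let $Q$ be the quotient, of rank $c+1$.

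The differential $T_Y\to(\widehat T/\mathcal O(-H))(H)$ is generically an isomorphism. Taking determinants gives

$$K_Y\sim c_1(Q)-(k+1)H+R,\qquad R\ge0.$$

The gradient of the equation of $X$ defines a map $\mathcal O_Y^{m+1}\to\mathcal O((d-1)H)$. It is surjective because $X$ is smooth. It vanishes on $\widehat T$, so it factors through $Q$.

Suppose $k\ge c+1$. Then (6.1) gives $t\geq\beta\ge c+1$. Take $A$ as in Lemma 3.2. Apply Lemma 6.1 to a general intersection of $k-c-1$ members of $|A|$, and apply Lemma 3.2(1) with $j=c+1$. We obtain

$$0=(K_Y+tH)\cdot H^cA^{k-c-1}\ge(t+d-k-2)\,H^{c+1}A^{k-c-1}.$$

The last intersection number is positive, and $t+d-k-2=t-\beta+c>0$. This is a contradiction.

So $k\le c$, and (6.1) gives $2k\le m-1\le2\beta$. In particular $k\le t$. Applying Lemma 3.2(2) a total of $k-1$ times gives a rigid curve $(C,(t-k+1)H)$. Hence

$$(t-k+1)H^k=2-2g(C)=2.$$

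If $H^k=1$, then $t=k+1$ and $f$ is birational onto a linear space, with $k\in\{\beta-1,\beta\}$. Otherwise $H^k=2$ and $t=k=\beta$.

Finally use $2k\le m-1$. For $k=\beta-1$ it gives $m\le2d-1$. For $k=\beta$ it gives $m=2d-3$ and $k=d-2$. ∎

**Proof of Theorem E.** The invariant $a$ is unchanged by field extension. Take a proper subvariety with $a\ge1$. Apply Proposition 6.2, with $t=a\beta$, to a general fibre of its adjoint fibration. This gives $m\le2d-1$, and $a=1$ unless $m=2d-3$. Both assertions follow.

For sharpness, take the Fermat hypersurface. When $m=2d-3$ it contains a $(d-2)$-plane, with $a=(d-1)/(d-2)$. When $m=2d-1$ it contains a $(d-1)$-plane, with $a=1$. ∎

## 7. Hypersurfaces of bidegree $(1,d)$

Let $X$ be as in Theorem C. Write $h$ and $H$ for the hyperplane classes of $\mathbb P^n$ and $\mathbb P^m$. Then $L=nh+\beta H$, where $\beta=m+1-d\ge\max(1,d-2)$.

The $G_i$ have no common zero. At a common zero their $n+1>m$ differentials would be linearly dependent, giving a singular point of $X$. Consequently $(G_0:\dots:G_n)$ is a finite morphism. Also $\pi_y$ is a projective bundle with fibre $\mathbb P^{n-1}$ and relative hyperplane class $h$.

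**Proposition 7.1.** *Work over $\overline F$. Let $f:Y\to X$ be a non-dominant test map with $(Y,aL)$ rigid and $a\ge1$. Then either $f(Y)$ lies in a fibre of $\pi_x$, or $a=1$ and $f$ is birational onto a fibre of $\pi_y$.*

*Proof.* Let $N_x\subset\mathbb P^n$ and $N_y\subset\mathbb P^m$ be the images of $Y$. Put

$$u=\dim N_x,\qquad v=\dim N_y,\qquad k=\dim Y-u.$$

We may assume $u\ge1$. Cut $u-1$ times by $h$, using Lemma 3.2(2). This gives a rigid pair

$$(Y_1,\ th+a\beta H),\qquad t=an-u+1\ge1,\qquad\dim Y_1=k+1.$$

The image of $Y_1$ in $\mathbb P^n$ is a curve.

We have $v\ge k$. If $v=k$, the general fibre of $f(Y)\to N_x$ is all of $N_y$, so $f(Y)=N_x\times N_y$.

If $v>k$, then $H$ is big on $Y_1$. Indeed, $h^{\dim Y-j}H^j$ is positive on $Y$ for $j=k$ and for $j=v$. By (R5) it is positive for $j=k+1$.

**Case 1: $u\le n-1$.** Then $t\ge2$. We claim that the nef divisor $M_0=(t-2)h+a\beta H$ is not big on $Y_1$.

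Suppose it is big. After blowing up, write $K_{Y_1}+th+a\beta H\sim_{\mathbb Q}E\ge0$, where $E$ has simple normal crossing support. Let $D_1,D_2$ be the pullbacks of two general hyperplanes of $\mathbb P^n$. They are nonempty and disjoint, and

$$\lceil E\rceil-D_1-D_2\sim_{\mathbb Q}K_{Y_1}+M_0+(\lceil E\rceil-E).$$

Kawamata–Viehweg vanishing shows that the restriction

$$H^0(Y_1,\lceil E\rceil)\to H^0(D_1,\lceil E\rceil)\oplus H^0(D_2,\lceil E\rceil)$$

is surjective. The source has dimension one, since $\kappa(E)=0$. The target has dimension at least two. This contradiction proves the claim.

It follows that $t=2$ and that $H$ is not big on $Y_1$. So $a=1$, $u=n-1$ and $f(Y)=N_x\times N_y$.

For every $y\in N_y$, the hyperplane $\sum x_iG_i(y)=0$ must then equal $N_x$. Since $(G_0:\dots:G_n)$ is finite, $N_y$ is a point. Now $Y_1$ is a curve with $\deg(K_{Y_1}+2h)=0$, so $h\cdot Y_1=1$. Thus $f$ is birational onto a fibre of $\pi_y$.

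**Case 2: $u=n$.** No fibre of $\pi_y$ is all of $\mathbb P^n$, so $q:=v-k\ge1$ and $H$ is big on $Y_1$. The general fibre of $f(Y)\to N_y$ has codimension $q$ in $\mathbb P^n$. We derive a contradiction in two subcases.

*Subcase 2a: $q\le\beta$.* After blowing up $Y$, we have two subbundles:

- $\widehat T_1\subset\mathcal O_Y^{n+1}$, of rank $n-q+1$, given by the affine tangent spaces to the fibres of $f(Y)\to N_y$;
- $\widehat T_2\subset\mathcal O_Y^{m+1}$, of rank $v+1$, given by the affine tangent spaces to $N_y$.

Let $Q_1$ and $Q_2$ be the quotients. Both are globally generated.

The differential of $\pi_yf$ maps $T_Y$ generically onto $(\widehat T_2/\mathcal O(-H))(H)$. The differential of $\pi_xf$ maps its kernel generically isomorphically to $(\widehat T_1/\mathcal O(-h))(h)$. Taking determinants gives

$$K_Y\sim R+c_1(Q_1)+c_1(Q_2)-(n-q+1)h-(v+1)H,\qquad R\ge0.$$

Therefore

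$$K_Y+L\sim R+c_1(Q_2)+\big(c_1(Q_1)-dH\big)+(q-1)h+(m-v)H.\tag{7.1}$$

The surjection $(G_i):\mathcal O_Y^{n+1}\to\mathcal O(dH)$ vanishes on $\widehat T_1$. So it factors through $Q_1$, which has rank $q$.

Take $A$ as in Lemma 3.2, and intersect (7.1) with $\gamma=H^{q-1}A^{\dim Y-q}$. Since $q\le a\beta$, Lemma 3.2(1) gives $(K_Y+aL)\cdot\gamma=0$. So the left side is at most zero. Every term on the right is nonnegative; for the third term this is Lemma 6.1.

Since $A$ is big and nef and $q\le v\le n$, both $H^qA^{\dim Y-q}$ and $h^qA^{\dim Y-q}$ are positive. Thus $H\cdot\gamma>0$, and $h\cdot\gamma>0$ by (R5). This forces $q=1$ and $v=m$. Then $\dim Y=n+m-1=\dim X$, contrary to non-dominance.

*Subcase 2b: $q>\beta$.* Here

$$k=v-q\le m-\beta-1=d-2\le\beta.$$

Put $\delta=h^nH^k\cdot Y=hH^k\cdot Y_1>0$. By the projective bundle formula, the integral Chow ring of $X$ is generated by $h$ and $H$. On $X$ we have $h^{n+1}=0$ and $h^nH^{m-1}=d$. Hence $d$ divides $\delta$.

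If $k=0$, rigidity of the curve $Y_1$ gives $t\delta+a\beta\,H\cdot Y_1=2$. Since $H\cdot Y_1>0$, we get $\delta=1$. This contradicts $d\ge2$.

If $k\ge1$, then $d\ge3$. Cut $Y_1$ a total of $k-1$ times by $H$. Lemma 3.2(2) permits this because $k\le\beta$ and $H$ is big. By Lemma 3.1 we obtain a smooth surface $S$ with

$$K_S+th+t'H\equiv0,\qquad t,t'\ge1,\qquad h\cdot H=\delta,$$

on which $H$ is big and base point free. A general member of $|H|$ is a smooth connected curve, so

$$-2\le(K_S+H)\cdot H=-t\delta-(t'-1)H^2\le-\delta.$$

Thus $0<\delta\le2<d$, again a contradiction. ∎

**Proof of Theorem C.** Put $a=a(f)\ge1$. Let $G$ be a general geometric fibre of the adjoint fibration $Y\to W$.

If $G$ dominated $X$, the ramification formula would give $a=1$, and Proposition 4.2 would make $f$ birational. So Proposition 7.1 applies to $G$.

If $G$ maps birationally onto a fibre of $\pi_y$, then $(a(f),b(f))=(1,1)$ by Lemma 5.1. This is impossible for a breaking map. Hence $f(G)$ lies in a fibre $X_x$ of $\pi_x$. This fibre is smooth by the hypothesis on $f$, and $L$ restricts to $-K_{X_x}=\beta H$.

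Suppose $G$ dominates $X_x$. Then $a=1$, and $G\to X_x$ is birational by Proposition 4.2. As in the proof of Theorem A, $f$ is a base change with $b(f)=\rho(X_{F(W)})$. Since $b(f)\ge2$, Lefschetz forces $m=3$. This is (1).

Otherwise apply Proposition 6.2 with $t=a\beta$.

- Its first case gives $(a(f),b(f))=(1,1)$ by Lemma 5.1, which is impossible.
- Its second case gives (2).
- Its third case gives (3) if $d\ge4$. If $d=3$, then $G$ is a curve and again $(a(f),b(f))=(1,1)$.

Maps as in (1) are breaking by the proof of Corollary B. For a map as in (2), restriction to a general plane of the family gives $a(f)\ge(d-1)/(d-2)>1$. ∎

**Proof of Corollary D.** Part (2) is immediate from Theorem C.

For (1), only cases (1) and (2) of Theorem C occur. In case (2), $d=3$ and the cubic surface $X_{F(W)}$ contains a line defined over $F(W)$. So $\rho(X_{F(W)})\ge2$ in both cases, and this persists over $F(Y)$. Lemma 5.2 gives the factorization and the necessary condition on rational points. Conversely, the inclusion of a smooth fibre of Picard rank at least $2$ is breaking.

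For (3), the singular fibres lie over the coordinate hyperplanes. Over each such hyperplane, $T_\tau\to\mathbb P^3$ has a section, given by $s=0$ or $t=0$. So every map with image in the singular fibres factors through $X_\tau$.

For any other breaking map, we have just shown that the diagonal cubic surface over $F(Y)$ has Picard rank at least $2$. By Segre's criterion (see [G1, §3.3]), this holds exactly when some ratio $x_{\tau(0)}x_{\tau(1)}/(x_{\tau(2)}x_{\tau(3)})$ is a cube in $F(Y)$. A cube root gives the required rational lift to $X_\tau$. ∎

**Remark.** The set described in [G1] includes all of $V_\tau(F)$, which is slightly more than the union of the sets $f(Y(F))$. Over $\mathbb Q$, the point $x=(1:1:2:3)$, $y=(1:-1:0:0)$ lies on $V_{\mathrm{id}}$. Its fibre has Picard rank one by Segre's criterion, so it is not in $Z(X)$ by Corollary D(1). The discrepancy lies in a proper closed subset.
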